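\documentclass[12pt]{article}
\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}
\begin{document}
\title{A Lower Bound On $\Upsilon(3S)$ Production In p-p Collisions at LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent
PACS Indices: 12.39.Pn, 13.85.Ni, 14.40.Pq, 03.65.Ge
\vspace{1mm}

\begin{abstract}
We return to the ratios of $\Upsilon(nS)$ cross sections in 7.0 TeV p-p
collisions. For every increasing concave potential with
$3V'V'''\geq 4V''^2$ we prove that the squared wave functions at the origin
of the 1S, 2S and 3S states are convex in the mass, and that the constant 4/3
is optimal. In the standard quark model this gives
$\sigma(\Upsilon(3S))/\sigma(\Upsilon(1S))\geq 0.23$ at leading order, and
$\geq 0.11$ when the mass dependence of the production is fixed from the 2S
state, in place of an earlier estimate of 0.04.
\end{abstract}
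\vspace{3mm}

Kisslinger\cite{lsk12}, extending his work with Liu and
McGaughey\cite{kmm11}, compared two pictures of the $\Upsilon(nS)$ states with
CMS data at 7.0 TeV\cite{cms11}. In the standard quark model all three states
are $b\bar b$. In his mixed hybrid theory\cite{lsk09} half of the
$\Upsilon(3S)$ is $b\bar b g$, which raises its cross section by a factor
$\kappa\simeq 2.45$. For $\sigma(\Upsilon(3S))/\sigma(\Upsilon(1S))$ he found
0.04 in the first picture and 0.1 in the second. As CMS reported 0.14, he
concluded that the standard model fails. The number 0.04 is the product of a
measured 2S/1S ratio, 0.27, and a 3S/2S ratio, 0.16, estimated from one set of
model wave functions\cite{kmm11}. The purpose of this note is to replace that
estimate by an inequality which holds for a wide class of potentials and for
any quark mass, and which uses no property of the 3S state except its mass.

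The theory of production has advanced since 2012. Brambilla, Chung, Vairo and
Wang\cite{bcvw} showed in potential NRQCD that the color singlet matrix element
and the three color octet ones are all proportional to $|R_{nS}(0)|^2$, the
squared radial wave function at the origin. The coefficients do not depend on
$n$, up to corrections of order $v^2$ and $1/N_c^2$. The choice between singlet
and octet production therefore drops out of the ratios; see also
Ref.~\cite{lans12}. The wave functions must still be supplied, either by a
chosen potential or by the leptonic width of the very state whose structure is
in question. The classic result that needs neither is Martin's
theorem\cite{martin77}, that $|R_{2S}(0)|<|R_{1S}(0)|$ for a concave potential.
For the higher levels his review\cite{martin07} reports strong indications of
a further decrease; see also Ref.~\cite{wfo09}. Such an ordering would bound
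the 3S state from above. We know of no earlier theorem that bounds it from
below in terms of the 1S and 2S states.

We begin with the production formula. In the color octet treatment of
Ref.~\cite{ns06}, as used in Ref.~\cite{lsk12}, the dominant cross section is
\beq
\label{octet}
\sigma_n &=& \frac{5\pi^3\alpha_s^2}{288m^3s}\,
\langle O_8^{\Upsilon(nS)}(^1S_0)\rangle
\int_a^1\frac{dx}{x}f_g(x,2m)f_g(a/x,2m)\;,
\eeq
with $m$ the $b$ quark mass, $f_g$ the gluon distribution and $a=4m^2/s$. All
we need from it is that the direct cross sections have the form
\beq
\label{fact}
\sigma_n &=& K\,w_n\;,\qquad w_n=|R_{nS}(0)|^2\;.
\eeq
By Ref.~\cite{bcvw} this form survives when the other channels are added. It
was derived there for strongly coupled states, and its use for the
$\Upsilon(1S)$ is an assumption.

Let $V(r)$ have three continuous derivatives for $r>0$, with $V'>0$ and
$V''<0$, the signs required of the static potential in QCD\cite{bachas}. Assume
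that $\int_0^1 r|V|\,dr<\infty$, and that there are three S levels
$E_1<E_2<E_3$ below $V(\infty)$, which may be infinite. Put
\beq
\label{lambda}
\lambda &=& \frac{E_3-E_1}{E_2-E_1}\;>\;1\;.
\eeq
Our main result is that
\beq
\label{main}
w_3 &\geq& \lambda w_2-(\lambda-1)w_1
\quad{\rm if}\quad 3V'V'''\geq 4V''^2\;\;{\rm for\;all}\;r\;,\\
\label{reverse}
w_3 &\leq& \lambda w_2-(\lambda-1)w_1
\quad{\rm if}\quad 3V'V'''\leq 4V''^2\;\;{\rm for\;all}\;r\;.
\eeq
A strict condition on $V$ gives a strict inequality. Thus the sign of
$3V'V'''-4V''^2$ decides whether the three points $(E_n,w_n)$ lie on a convex
or a concave curve, just as the sign of $V''$ decides the slope in Martin's
theorem.

The condition in Eq.~(\ref{main}) says that the symmetric $2\times2$ matrix
with diagonal entries $V',V'''$ and off-diagonal entry $2V''/\sqrt3$ is
positive semidefinite. It is therefore preserved under positive sums and
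integrals of potentials. For $V'=r^{\nu-1}$ one has
$V'V'''/V''^2=(2-\nu)/(1-\nu)$, so the condition holds for all positive
mixtures of these forces with $-2<\nu\leq1$. This includes the Cornell
potential\cite{cornell} with any couplings, the logarithmic
potential\cite{qr79} and Martin's power law\cite{martin80}. It also includes
the asymptotically free form $(1-z)^2/(z\ln z)=\int_0^1(z^\nu-z^{\nu-1})d\nu$,
with $z=\Lambda r$.

The proof has four steps. We absorb the quark mass in $V$ and $E_n$, and shift
$V$ so that $E_1=0$. This changes neither $\lambda$ nor the conditions on $V$.
Let $\phi_n$ be the reduced wave functions, normalized at the origin:
\beq
\label{radial}
-\phi_n''+V\phi_n=E_n\phi_n\;,\quad \phi_n(0)=0\;,\quad\phi_n'(0)=1\;,\quad
N_n=\int_0^\infty\phi_n^2\,dr=\frac1{w_n}\;.
\eeq
The function $\phi_n$ has $n-1$ nodes. At large $r$ the functions $V''$ and
$V'^2/(V-E_n)^{5/2}$ are integrable, so the Liouville-Green
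formula\cite{olver},
$\phi_n\sim{\rm const}\,(V-E_n)^{-1/4}\exp(-\int\sqrt{V-E_n}\,dr)$, holds
together with its derivative. A concave $V$ grows at most linearly. Hence all
$\phi_n$ and $\phi_n'$ decay exponentially, and $|\phi_3/\phi_2|$ and
$|\phi_2/\phi_1|$ tend to infinity.

(i) We first record two identities. Define $F=V'$, $U=V+rV'/2$ and
$T_n=\phi_n'^2+(E_n-V)\phi_n^2$. Eq.~(\ref{radial}) gives $T_n'=-F\phi_n^2$
and $(rT_n-\phi_n\phi_n')'=2(E_n-U)\phi_n^2$. Since $V$ is monotonic and $rV$
is integrable at the origin, $r^2V\rightarrow0$ there, and $T_n(0)=1$.
Integration gives Schwinger's formula and the virial theorem\cite{qr79},
\beq
\label{ident}
\int_0^\infty F\phi_n^2\,dr=1\;,\qquad
\int_0^\infty U\phi_n^2\,dr=E_nN_n\;.
\eeq
As $F$ is strictly decreasing, $U$ can be regarded as a function of $F$. Then
\beq
\label{UF}
\frac{dU}{dF}=\frac r2+\frac{3V'}{2V''}\;,\qquad
\frac{d^2U}{dF^2}=\frac{3V'V'''-4V''^2}{2|V''|^3}\;.
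\eeq
So the conditions in Eqs.~(\ref{main}) and (\ref{reverse}) say that $U(F)$ is
convex and concave, respectively.

(ii) Next we show that the ratios $\xi_n=\phi_n/\phi_1$ trace out a convex
curve. This is a known property of Sturm-Liouville
eigenfunctions\cite{crum}, and we give a short proof. For $n=2,3$,
Eq.~(\ref{radial}) gives
\beq
\label{xi}
\xi_n(0)=1\;,\qquad \xi_n'=-\frac{E_nJ_n}{\phi_1^2}\;,\qquad
J_n(r)=\int_0^r\phi_1\phi_n\,dr'\;.
\eeq
By orthogonality $J_n(\infty)=0$. Counting the nodes of $\phi_n$, we see that
$J_2>0$, and that $J_3$ changes sign once, from positive to negative. In
particular $t=1-\xi_2$ increases strictly from 0 to $\infty$, and we may write
$\xi_3=b(t)$.

The function $D=\xi_3J_2-\xi_2J_3$ obeys $D'=-(E_3-E_2)J_2J_3/\phi_1^2$, so it
first decreases and then increases. It vanishes at the origin. It also vanishes
at infinity, because $|J_n|\leq\phi_1\int_r^\infty|\phi_n|\,dr'$ once $\phi_1$
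is decreasing. Hence $D<0$, and $(J_3/J_2)'=\phi_1^2D/J_2^2<0$. Since
$db/dt=-\lambda J_3/J_2$, and $J_3/J_2\rightarrow1$ at the origin,
\beq
\label{curve}
b(t)\;{\rm is\;strictly\;convex}\;,\qquad b(0)=1\;,\qquad
\frac{db}{dt}(0)=-\lambda\;.
\eeq

This step also contains Martin's theorem. The difference $\phi_2^2-\phi_1^2$ is
negative up to the radius $r_*$ where $t=2$, and positive beyond it. Therefore
$\int(F(r_*)-F)(\phi_2^2-\phi_1^2)\,dr>0$, and Eq.~(\ref{ident}) gives
$N_2>N_1$.

(iii) The central step concerns the functions
\beq
\label{y}
y_c=\phi_3^2-\phi_1^2-c\,(\phi_2^2-\phi_1^2)=\phi_1^2\,G\;,\qquad
G=b^2-1+c\,t(2-t)\;.
\eeq
We claim that for every $c\geq\lambda$ the set where $y_c<0$ is a single
interval $(r_1,r_2)$, with $0<r_1<r_2<\infty$.

Consider first $0<t\leq1$. By Eq.~(\ref{curve}), $b>1-\lambda t$. If
$\lambda t\leq1$, then
\[
G>(1-\lambda t)^2-1+\lambda t(2-t)=\lambda(\lambda-1)t^2>0\;.
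\]
If $\lambda t>1$, then $G\geq\lambda t-1>0$. So $G$ can be negative only for
$t>1$.

There we put $\tau=t-1>0$, so that $G=b^2-(c\tau^2-c+1)$. Suppose that $G<0$
at two points $\tau_1<\tau_2$. On $[\tau_1,\tau_2]$ the function
$q=\sqrt{c\tau^2-c+1}$ is positive, and it is concave because $c>1$. Thus
$b-q$ is convex and negative at both ends, and $b<q$ throughout. If $G$ had a
zero in this interval, then at the first one we would have $dG/d\tau\geq0$ and
$b=-q$. But the slope of the convex function $b$ is at least that of its chord
from $t=0$, so $db/d\tau\geq-(1+q)/(1+\tau)$ at that point. Using
$q^2<c\tau^2$ and $q<c\tau$, we get
\beq
\label{slope}
\frac12\frac{dG}{d\tau}=-q\frac{db}{d\tau}-c\tau
\leq\frac{q+q^2}{1+\tau}-c\tau<0\;,
\eeq
a contradiction. So the negative set is an interval.

This interval is bounded, because $\phi_3^2$ dominates at large $r$. It is not
empty, because $y_c>0$ near the origin while $\int Fy_c\,dr=0$ by
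Eq.~(\ref{ident}). This proves the claim.

(iv) For $c\geq\lambda$, let $\alpha+\beta F$ be the linear function of $F$
that equals $U$ at $r_1$ and $r_2$. If $U(F)$ is convex, then
$U-\alpha-\beta F$ is $\leq0$ between these radii and $\geq0$ outside them, as
is $y_c$. If $U(F)$ is concave, its signs are opposite. Since
$\int Fy_c\,dr=0$,
\beq
\label{sign}
\int_0^\infty(U-\alpha)\,y_c\,dr\;\geq0\;\;({\rm convex}),\qquad
\leq0\;\;({\rm concave})\;,
\eeq
strictly so if the convexity or concavity is strict. The unknown $\alpha$ drops
out for the value $c_*=(N_3-N_1)/(N_2-N_1)$, which makes $\int y_c\,dr=0$. For
this value Eq.~(\ref{ident}) gives
\beq
\label{key}
\int_0^\infty Uy_{c_*}dr &=& E_3N_3-c_*E_2N_2\nonumber\\
&=&\frac{E_2N_1N_2N_3}{N_2-N_1}\,\left[w_3-\lambda w_2+(\lambda-1)w_1\right]\;.
\eeq
The prefactor is positive. So if $c_*\geq\lambda$, Eqs.~(\ref{sign}) and
(\ref{key}) prove both Eq.~(\ref{main}) and Eq.~(\ref{reverse}).

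There remains the case $c_*<\lambda$, which means
$N_2>(1-1/\lambda)N_1+N_3/\lambda$. Since $1/N$ is decreasing and convex, this
gives $w_2<(1-1/\lambda)w_1+w_3/\lambda$, which is the strict form of the
inequality in Eq.~(\ref{main}).

To finish we show that this case cannot occur when $U(F)$ is concave. Take
$c=\lambda$. For $r>r_2$ we have $V\leq U\leq\alpha+\beta F$. So $V$ is
bounded, $F\rightarrow0$, and $\alpha\geq V(\infty)>E_3$. By Eq.~(\ref{ident}),
the second inequality in Eq.~(\ref{sign}) can be written
\[
(\alpha-E_3)(c_*-\lambda)(N_2-N_1)\geq E_3(\lambda-1)(N_2-N_1)\;.
\]
The right side is positive, so $c_*>\lambda$. This completes the proof.

The result is sharp. For $V=-V_0/(r+r_0)^\gamma$, with $r_0,\gamma>0$ and $V_0$
large enough to bind three S states, $V'V'''/V''^2=(\gamma+2)/(\gamma+1)$. At
$\gamma=2$ both conditions hold, and Eq.~(\ref{main}) is an equality. For
$\gamma>2$ the ratio takes values arbitrarily close to 4/3 from below, and the
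inequality is strictly reversed. So 4/3 cannot be replaced by any smaller
number. Equality also holds for a linear potential, where all $w_n$ are the
same.

We now apply Eq.~(\ref{main}) to bottomonium. The masses\cite{pdg}
$M_n=9460.4$, $10023.4$ and $10355.1$ MeV give $\lambda=1.589$. The 1S and 2S
states are $b\bar b$ in both pictures, so their leptonic widths,
$1.340\pm0.018$ and $0.612\pm0.011$ keV, can be used in either. With
$\Gamma_{ee}\propto w_n/M_n^2$ they give $\rho=w_2/w_1=0.513\pm0.012$. For
every potential obeying the condition in Eq.~(\ref{main}), Eq.~(\ref{fact})
then yields
\beq
\label{LO}
\sigma(\Upsilon(3S))/\sigma(\Upsilon(1S)) &\geq& \lambda\rho-\lambda+1
=0.226\pm0.018\;\;{\rm standard}\nonumber\\
\sigma(\Upsilon(3S))/\sigma(\Upsilon(2S)) &\geq& 0.44\pm0.03\;\;{\rm standard}\;.
\eeq
The values 0.04 and 0.16 of Refs.~\cite{lsk12,kmm11} are well outside these
bounds. The leptonic width of the $\Upsilon(3S)$, $0.443\pm0.008$ keV, was not
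used and provides a test. For a pure $b\bar b$ state it gives $w_3/w_1=0.40$,
in agreement with Eq.~(\ref{LO}).

Eq.~(\ref{LO}) takes the same $K$ for the three states. At leading order one
cannot tell $2m$ from $M_n$, yet the cross section varies with a high power of
the mass\cite{lans12,faccioli}. We therefore allow $K_n=K(M_n)$, with an
unknown positive function that may depend on the energy and on the cuts. The
remainder formula for linear interpolation gives
\beq
\label{interp}
\ln\frac{K_3}{K_1}-\lambda\ln\frac{K_2}{K_1}
&=&\frac12(M_3-M_1)(M_3-M_2)\,\frac{d^2\ln K}{dM^2}\;,
\eeq
with the derivative taken at some mass between $M_1$ and $M_3$. The right side
is nonnegative for every falling power or exponential, and for positive sums of
them. In general, if $p=-d\ln K/d\ln M$ is the local exponent, its size is at
most $0.0017\,|p-dp/d\ln M|$. That is under 2\% even when the last factor is
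10. Thus $K_3/K_1\geq(K_2/K_1)^\lambda$, exactly or to this accuracy. Since
$K_2/K_1=\sigma_2/(\rho\sigma_1)$, we obtain
\beq
\label{bound}
\frac{\sigma_3}{\sigma_1} &\geq& \kappa\,(\lambda\rho-\lambda+1)
\left(\frac{\sigma_2}{\rho\,\sigma_1}\right)^\lambda\;.
\eeq
Here $\kappa=1$ in the standard model. In the mixed hybrid theory
$\kappa\simeq2.45$ multiplies the cross section of a $b\bar b$ 3S state at the
observed mass. No parton distribution, octet matrix element or parameter of the
potential appears in Eq.~(\ref{bound}).

The ratios quoted by CMS include feed-down and the dimuon branching fractions.
The latter are\cite{pdg} $B_1=2.48\%$, $B_2=(1.93\pm0.17)\%$ and
$B_3=(2.18\pm0.21)\%$. Let $X_n$ be the measured $nS/1S$ ratio, and let $d_n$
be the fraction of $\Upsilon(nS)$ produced directly. Then
$\sigma_n/\sigma_1=X_nB_1d_n/(B_nd_1)$, and Eq.~(\ref{bound}) becomes
\beq
\label{X}
X_3 &\geq& \kappa\,\Phi\,C\,X_2^{1.589}\;,\qquad
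\Phi=\frac{d_2^\lambda}{d_1^{\lambda-1}d_3}\;,\nonumber\\
C &=& (\lambda\rho-\lambda+1)\frac{B_3}{B_1}
\left(\frac{B_1}{\rho B_2}\right)^\lambda=0.85\pm0.15\;.
\eeq
The error on $C$ comes mostly from $B_2$ and $B_3$. Relativistic corrections to
$\rho$ are not included; a 10\% change in $\rho$ changes $C$ by about 20\%.

At 7.0 TeV CMS has published\cite{cms13} a larger data set than the one
available to Ref.~\cite{lsk12}. Adding the acceptance-corrected bins in Table 3
of that paper, for $|y|<2.4$ and unpolarized production, we find
\begin{center}
\begin{tabular}{ccccc}
\hline
$p_T$ (GeV) & $X_2$, CMS & $CX_2^\lambda$, bound & $X_3$, CMS &
$X_3/(CX_2^\lambda)$\\
\hline
0--10 & 0.242 & 0.090 & 0.116 & 1.29\\
10--16 & 0.350 & 0.161 & 0.220 & 1.36\\
16--22 & 0.480 & 0.266 & 0.297 & 1.12\\
all & 0.258 & 0.099 & 0.130 & 1.31\\
\hline
\end{tabular}
\end{center}
The last column is an upper limit on $\kappa\Phi$. Its error is 20--25\% if the
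CMS errors for the three states are treated as independent, apart from the
luminosity, which cancels. While $X_3$ changes by a factor of 2.6 across the
three intervals, it stays between 1.1 and 1.4 times the bound.

If feed-down is neglected, as in Ref.~\cite{lsk12}, then $\Phi=1$, and the
integrated results are
\beq
\label{final}
X_3 &\geq& 0.10\;\;{\rm standard}\nonumber\\
X_3 &\geq& 0.24\;\;{\rm mixed\;hybrid}\nonumber\\
X_3 &=& 0.13\;\;{\rm CMS}\;.
\eeq
With the branching fractions divided out, the standard bound is 0.11 and the
measurement is 0.15. The direct fractions compiled in Ref.~\cite{lans19} are
about $(d_1,d_2,d_3)=(0.71,0.65,0.6)$ at low $p_T$ and $(0.46,0.60,0.6)$ at
high $p_T$. They give $\Phi\simeq1.0$ and $1.2$, so the central values change
little, but $\Phi$ is uncertain by 40--60\%.

We conclude that the CMS ratio does not show a deficit in the standard quark
model. The smallest value that the model allows, over the whole class of
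potentials in Eq.~(\ref{main}), already equals the 0.1 for which the hybrid
component was invoked. The mixed hybrid theory now overshoots the data unless
$\Phi$ is below about 0.5. Given the present errors on feed-down it is
disfavored rather than excluded, and a measurement of $d_2$ and $d_3$ at low
$p_T$ would sharpen the test. Eqs.~(\ref{main}) and (\ref{reverse}) are exact
statements about the Schr\"odinger equation. Their application to production
rests on Eq.~(\ref{fact}) and on the smooth mass dependence assumed in
Eq.~(\ref{interp}).
\vspace{5mm}

\noindent{\Large\bf Acknowledgements}\\
The idea of combining Schwinger's formula with a count of sign changes comes
from Martin's two-level theorem\cite{martin77}. The use of the virial theorem
in arguments of this kind comes from the work on level ordering by Grosse and
Martin\cite{gm97}. The three-level sign property in step (iii), the criterion
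$3V'V'''\geq4V''^2$ and the resulting bounds are, to our knowledge, new.

\end{document}
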